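\documentclass{llncs}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{xspace}

\renewenvironment{proof}{{\em Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\cp}{{\sc Clustered Planarity}\xspace}
\newcommand{\syp}{{\sc Synchronized Planarity}\xspace}
\newcommand{\clp}{{\sc Clustered-Level Planarity}\xspace}
\newcommand{\tlp}{{\sc $T$-Level Planarity}\xspace}
\newcommand{\sefe}{SEFE-$2$\xspace}

\title{On Hanani--Tutte Theorems and the Parallel Complexity\\ of Clustered and Simultaneous Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The Hanani--Tutte theorem is known to fail for \cp and for simultaneous embedding of two graphs with fixed edges. We prove that it fails for one reason only, which we call a \emph{winding}, and thus characterize the positive instances of both problems. It follows that both problems are in $\NC^2$, and so can be decided in $O(\log^2 n)$ space. The same holds for thickenability of $2$-complexes and for proper instances of \tlp and \clp.
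\end{abstract}

\section{Introduction and Overview}\label{se:intro}

Two edges are \emph{independent} if they have no common end-vertex, and a drawing is \emph{independently even} if any two independent edges cross an even number of times. By the Hanani--Tutte theorem~\cite{cho,tut}, a graph with such a drawing is planar. This turns planarity testing into linear algebra over $\Z$. Schaefer~\cite{sch} proposed to base the theory of constrained planarity on the same principle, but the principle turned out to be false for the two central problems of that theory. In this paper we determine what is missing, and we show that it can be detected from the same linear equations.

A \emph{clustered graph} $(G,T)$ consists of a simple graph $G$ and a rooted tree $T$ whose leaves are the vertices of $G$. The inner nodes of $T$ are its \emph{clusters}. A \emph{clustered drawing} is a drawing of $G$ together with a disc for each non-root cluster $\mu$ that contains exactly the vertices below $\mu$. The discs are nested or disjoint as prescribed by $T$, their boundaries are disjoint, and each edge crosses each boundary at most once. \cp~\cite{fce} asks whether $(G,T)$ is \emph{c-planar}, that is, whether it has a clustered drawing without edge crossings. Fulek and T\'oth~\cite{ft}, building on work of Carmesin~\cite{car}, gave the first polynomial-time algorithm, and Bl\"asius, Fink, and Rutter~\cite{bfr} gave a faster one. Fulek, Kyn\v{c}l, Malinovi\'c, and P\'alv\"olgyi~\cite{fkmp} proved the Hanani--Tutte theorem for two clusters and for connected clusters, and disproved it for three clusters.

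Let $G_1=(V,E_1)$ and $G_2=(V,E_2)$ be simple graphs, with union $G_\cup$ and \emph{common graph} $G_\cap=(V,E_1\cap E_2)$. A \emph{simultaneous embedding with fixed edges} (SEFE) is a drawing of $G_\cup$ whose restrictions to $G_1$ and to $G_2$ have no crossings, and \sefe asks whether one exists. Many planarity variants reduce to this problem~\cite{sch}. The published polynomial-time algorithms cover special cases, such as that of a connected common graph; see~\cite{dep} for a recent account. A drawing of $G_\cup$ is \emph{simultaneously even} if both restrictions are independently even. Schaefer conjectured that such a drawing implies a SEFE~\cite[Conjecture~6.20]{sch} and proved this in several cases. Gutwenger, Mutzel, and Schaefer~\cite{gms} refuted the conjecture by means of the examples in~\cite{fkmp}.

Let $\crs(a,b)\in\Z$ be the parity of the number of crossings between edges $a$ and $b$ in a drawing of a simple graph. For three edges at a vertex $v$, let $\rho_v(a,b,c)$ be $0$ if they leave $v$ in this clockwise order and $1$ otherwise. Define
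\begin{equation}\label{eq:x}
x_v(a,b,c)=\rho_v(a,b,c)+\crs(a,b)+\crs(b,c)+\crs(c,a)\in\Z .
\end{equation}
A \emph{winding} of a family of drawings consists of distinct edges $r,a_1,\dots,a_k$ at $v$, with $k\geq 3$ odd, such that every drawing in the family satisfies
\begin{equation}\label{eq:winding}
x_v(r,a_1,a_2)=x_v(r,a_2,a_3)=\dots=x_v(r,a_k,a_1).
\end{equation}
The common value may depend on the drawing. No cyclic order satisfies~\eqref{eq:winding}, since cutting it at $r$ would give a linear order with $a_1<a_2<\dots<a_k<a_1$, or the reverse. Windings among the edges that leave a cluster are defined in the same way (Section~\ref{sse:cp}).

We prove that a clustered graph is c-planar if and only if it has independently even clustered drawings and these have no winding at any cluster (Theorem~\ref{th:cp}). Likewise, two graphs have a SEFE if and only if they have simultaneously even drawings and these have no winding within $G_1$ or within $G_2$ (Theorem~\ref{th:sefe}). Neither theorem makes any assumption on connectivity, degrees, or the depth of the hierarchy. The theorems have the following consequences.
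(1)~They give a correct form of Schaefer's conjecture for all instances.
(2)~They place \cp and \sefe in $\NC^2$ (Theorem~\ref{th:nc}). The algorithms in~\cite{bfr,ft} perform a long sequence of transformations, each depending on the previous ones. Ours solves a batch of linear systems and then looks for a cycle in a digraph. We know of no earlier $\NC$ algorithm or polylogarithmic-space algorithm for either problem.
(3)~The same bound follows for thickenability of $2$-complexes, and for the proper instances of \tlp and \clp, which Angelini, Da Lozzo, Di Battista, Frati, and Roselli~\cite{addfr} solved in polynomial time (Corollary~\ref{co:nc}).
(4)~Those authors asked whether their hardness techniques could be applied to \cp. Our bound excludes even $\mathcal P$-hardness under logarithmic-space reductions, unless $\mathcal P=\NC$.

The closest earlier result is by Fulek and Kyn\v{c}l~\cite{fk}. It concerns disjoint clusters joined by strips whose embedding is prescribed. They show that, if the Hanani--Tutte test accepts a negative instance, then a cycle that winds several times, as in an example of Repov\v{s} and Skopenkov~\cite{rs}, appears after at most linearly many applications of a derivative operation. Our term comes from there. Our condition needs no prescribed embedding and is stated on the input itself. The three reduction steps in our main proof are variants of operations from~\cite{bfr,car,ft}, where the question of which permutations preserve a cyclic order also arises. We add the proof that these steps can be carried out on drawings modulo $2$, that they create no winding, and that they can be undone without moving edges across prescribed cycles. The quantity~\eqref{eq:x} is a form of Wu's invariant~\cite{wu} for a star with three edges. Orientations of such stars were used by Archdeacon and \v{S}ir\'a\v{n}~\cite{as} to characterize planarity.

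Section~\ref{se:sync} proves the characterization for an intermediate problem, \syp. Section~\ref{se:appl} derives the two theorems, Section~\ref{se:alg} gives the algorithms, and Section~\ref{se:open} lists open problems.

\section{A Hanani--Tutte Theorem for Synchronized Planarity}\label{se:sync}

In this section graphs have no loops but may have parallel edges, two of which form a cycle. We write $E(v)$ for the set of edges at $v$. Drawings lie on the oriented sphere and are in general position. An edge may cross itself, since such crossings can be removed locally. A rotation system is \emph{planar} if some drawing without crossings has it. All parities are added in $\Z$.

We use the \emph{weak Hanani--Tutte theorem}~\cite{cn,pss}: if every two edges of a drawing cross an even number of times, then its rotation system is planar. Parallel edges are covered, since they can be subdivided close to an end-vertex.

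\subsection{$\Z$-Embeddings}

We identify a cyclic order $\rho$ on a set $W$ with a function on ordered triples of distinct elements: $\rho(a,b,c)=0$ if $a,b,c$ occur in this order, and $\rho(a,b,c)=1$ otherwise. The reverse order is $\rho+1$. For a $\Z$-valued function $t$ on unordered pairs, let $\delta t(a,b,c)=t(a,b)+t(b,c)+t(c,a)$. A \emph{$\Z$-order} on $W$ is a function of the form $x=\rho+\delta t$. It satisfies $x(a,b,c)=x(b,c,a)=x(b,a,c)+1$. For four distinct elements we have
\begin{equation}\label{eq:four}
x(a,a',b)+x(a,a',b')=\alt_\rho(aa',bb')+t(a,b)+t(a,b')+t(a',b)+t(a',b'),
\end{equation}
where $\alt_\rho(aa',bb')=1$ if and only if the two pairs alternate in $\rho$. Disjoint sets $A,B\subseteq W$ are \emph{unlinked} in $x$ if~\eqref{eq:four} is zero for all distinct $a,a'\in A$ and distinct $b,b'\in B$. This notion is symmetric in $A$ and $B$, and it is the same for $x$ and $x+1$. For a cyclic order it says that no pair from $A$ alternates with a pair from $B$. We will use twice that a function on $A\times B$ whose sum on every set $\{a,a'\}\times\{b,b'\}$ of four pairs is zero has the form $f(a)+g(b)$.

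A \emph{$\Z$-embedding} of $G$ is a drawing together with a function $t_v$ on the unordered pairs of $E(v)$, for each vertex $v$, such that
\begin{equation}\label{eq:emb}
\crs(a,b)=\sum_{v\,:\,a,b\in E(v)}t_v(a,b)\qquad\text{for all distinct edges $a,b$.}
\end{equation}
Its \emph{rotation} at $v$ is the $\Z$-order $x_v=\rho_v+\delta t_v$, where $\rho_v$ is the clockwise order at $v$ in the drawing. For a simple graph, a $\Z$-embedding is just an independently even drawing, and $x_v$ is given by~\eqref{eq:x}. We can restrict $\Z$-embeddings to subgraphs, which restricts their rotations, and we can form disjoint unions.

We need three standard moves. A \emph{swap} at $v$ exchanges two edges $a,b$ that are consecutive in $\rho_v$ by adding one crossing close to $v$, and adds $1$ to $t_v(a,b)$. It preserves~\eqref{eq:emb} and all rotations. A \emph{twirl} of $a$ takes $a$ once around $v$ by swaps. It restores $\rho_v$ and adds $1$ to $t_v(a,b)$ for all $b\neq a$. Finally, \emph{pulling} an edge $a$ over a vertex $v$ that is not an end-vertex of $a$ changes $\crs(a,b)$ exactly for the edges $b\in E(v)$.

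\begin{lemma}\label{le:cubic}
If $G$ has maximum degree at most $3$, then the rotations of any $\Z$-embedding of $G$ form a planar rotation system.
\end{lemma}
\begin{proof}
Any two edges at a vertex are consecutive, so swaps make every $t_v$ zero. Then $x_v=\rho_v$ for all $v$, and every two edges cross evenly. Apply the weak Hanani--Tutte theorem.
\end{proof}

\begin{lemma}\label{le:identities}
The rotations of every $\Z$-embedding have the following properties.
\begin{itemize}
\item[(a)] If two cycles share only the vertex $v$, where they use the edges $a,a'$ and $b,b'$, then $\{a,a'\}$ and $\{b,b'\}$ are unlinked in $x_v$.
\item[(b)] If three internally disjoint paths from $u$ to $w$ start with $a,b,c$ and end with $\bar a,\bar b,\bar c$, respectively, then $x_w(\bar a,\bar b,\bar c)=x_u(a,b,c)+1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By~\eqref{eq:emb}, the parity of the number of crossings between the edges of the two cycles is the sum of the four values of $t_v$ in~\eqref{eq:four}. Two closed curves on the sphere cross evenly, and $v$ counts as a crossing exactly when the pairs alternate in $\rho_v$. Hence~\eqref{eq:four} is zero.
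(b) Apply Lemma~\ref{le:cubic} to the union of the three paths.
\end{proof}

To \emph{split} $v$ along a partition $E(v)=A\cup B$ is to replace $v$ by two vertices $v_A$ and $v_B$, incident to $A$ and to $B$, respectively, and joined by a new edge.

\begin{lemma}\label{le:split}
Let $E(v)=A\cup B$ be a partition into nonempty sets that are unlinked in the rotation $x_v$ of a $\Z$-embedding. Then the graph obtained by splitting $v$ has a $\Z$-embedding with the same rotations at the old vertices and with the following rotations at the new ones. At $v_A$ the rotation is the restriction of $x_v$ to $A\cup\{b\}$, where the new edge plays the role of an arbitrary $b\in B$. At $v_B$ the symmetric statement holds.
\end{lemma}
\begin{proof}
Use swaps to make $A$ an interval of $\rho_v$. By~\eqref{eq:four}, we now have $t_v(a,b)=f(a)+g(b)$ on $A\times B$. Twirl every $a$ with $f(a)=1$ and every $b$ with $g(b)=1$, so that $t_v$ vanishes on $A\times B$. Move the two intervals apart and draw the new edge without crossings. Give the value $0$ to all pairs that contain the new edge. Then~\eqref{eq:emb} holds, and the rotations are as stated.
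\end{proof}

For partitions $P$ and $Q$ of a set $W$, let $H(P,Q)$ be the bipartite graph with sides $P$ and $Q$ and edge set $W$, in which each element joins the two classes that contain it.

\begin{lemma}\label{le:join}
Let $x$ be a $\Z$-order on $W$ in which any two classes of $P$ are unlinked and any two classes of $Q$ are unlinked. Then $H(P,Q)$ has a $\Z$-embedding whose rotation is the restriction of $x+1$ at every $p\in P$ and the restriction of $x$ at every $q\in Q$.
\end{lemma}
\begin{proof}
Write $x=\rho+\delta t$. Place a point for each element of $W$ on the equator, in the order $\rho$ as seen from the north. Put each $q\in Q$ in the northern hemisphere and join it there to the points of its elements, by arcs that do not cross each other. Do the same for $P$ in the southern hemisphere. This is a drawing of $H(P,Q)$ with clockwise order $\rho$ at each $q$ and $\rho+1$ at each $p$.

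Let $N(a,b)$ be the parity of the number of northern crossings of $a$ and $b$. Consider distinct $q,q'\in Q$, two elements $a,a'\in q$, and two elements $b,b'\in q'$. The curve formed by the northern arcs of $a,a'$ crosses that of $b,b'$ oddly if and only if the pairs alternate in $\rho$. By~\eqref{eq:four}, it follows that $N(a,b)+t(a,b)=f(a)+g(b)$ on $q\times q'$. Within the northern hemisphere, pull every $a$ with $f(a)=1$ over $q'$ and every $b$ with $g(b)=1$ over $q$. This gives $N=t$ on $q\times q'$ and changes no other parity. Do this for all pairs of classes of $Q$, and likewise for $P$ in the south.

Now $\crs(a,b)=t(a,b)$ if $a$ and $b$ share exactly one end-vertex, and $\crs(a,b)=0$ if they share none or two. So~\eqref{eq:emb} holds when every $t_p$ and every $t_q$ is the restriction of $t$.
\end{proof}

Two edges at $u$ are in the same \emph{class} of $u$ if their other ends lie in the same component of $G-u$. Thus $u$ is a cut-vertex if and only if it has at least two classes. By Lemma~\ref{le:identities}(a), any two classes are unlinked in the rotation of every $\Z$-embedding. We call $u$ \emph{splittable} if $E(u)$ has a partition into two sets, each of size at least $2$, that are unlinked in the rotation of every $\Z$-embedding of $G$. We call $u$ a \emph{pole} if there are a vertex $w\neq u$ and internally disjoint $u$--$w$ paths $R_a$, one starting with each $a\in E(u)$, such that no path in $G-\{u,w\}$ joins the interiors of two of them.

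\begin{lemma}\label{le:types}
Every vertex $u$ of degree at least $4$ is a cut-vertex, is splittable, or is a pole.
\end{lemma}
\begin{proof}
Suppose that $u$ is not a cut-vertex. Subdivide each $a\in E(u)$ by a vertex $s_a$ and delete $u$. The vertices $s_a$ now have degree $1$ and lie in one component, so they are exactly the leaves of some subtree. If this tree has two vertices of degree at least $3$, delete an edge on the path between them. The two remaining trees partition $E(u)$ into sets of size at least $2$, which are unlinked by Lemma~\ref{le:identities}(a).

Otherwise the tree is a subdivided star with a center $w$, and it gives internally disjoint $u$--$w$ paths $R_a$. If $u$ is not a pole, take a shortest path in $G-\{u,w\}$ that joins the interiors of two of them, say $R_a$ and $R_{a'}$. It meets the star only at its ends. Hence $a$ and $a'$ lie on a cycle that meets the other paths $R_b$ only in $u$. By Lemma~\ref{le:identities}(a), the sets $\{a,a'\}$ and $E(u)\setminus\{a,a'\}$ are unlinked.
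\end{proof}

\subsection{From $\Z$-Solutions to Solutions}

An instance $I$ of \syp~\cite{bfr} is a graph $G$ with a set of \emph{pipes}. (We omit the Q-vertices of~\cite{bfr}, which we do not need.) A pipe consists of two distinct vertices $u,v$, called \emph{mates}, and a bijection $\varphi\colon E(u)\to E(v)$. Each vertex belongs to at most one pipe. Rotations $x_u$ and $x_v$ \emph{respect} the pipe if $x_v(\varphi a,\varphi b,\varphi c)=x_u(a,b,c)+1$ for all triples. A \emph{solution} is a planar rotation system that respects all pipes. A \emph{$\Z$-solution} is the family of rotations of a $\Z$-embedding, provided that it respects all pipes. Every solution is a $\Z$-solution.

A \emph{winding of $I$} consists of distinct edges $r,a_1,\dots,a_k$ at a vertex $v$ that has a mate, with $k\geq3$ odd, such that every $\Z$-solution satisfies~\eqref{eq:winding}. An instance with a solution has no winding.

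For example, let $G$ consist of four parallel edges $r,a_1,a_2,a_3$ between mates $u$ and $v$, where $\varphi$ fixes $r$ and permutes the $a_i$ cyclically. Draw the edges in this order without crossings, and let $t_u$ and $t_v$ be $1$ on $\{a_1,a_3\}$ and $0$ elsewhere. This gives a $\Z$-solution. There is no solution, since the four edges form a winding by Lemma~\ref{le:identities}(b).

For \sefe we will have to control on which side of a cycle an edge lies. A \emph{frame} is a set of pairwise vertex-disjoint cycles of $G$ such that, for every pipe and every $a\in E(u)$, the edge $a$ is on the frame if and only if $\varphi(a)$ is. A triple of edges at a vertex is \emph{protected} if the vertex has degree $3$ or if two of the three edges are on the frame.

\begin{lemma}\label{le:round}
Let $I$ be an instance without windings, equipped with a frame, and let $x$ be a $\Z$-solution. Then $I$ has a solution $\pi$ that agrees with $x$ on all protected triples.
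\end{lemma}
\begin{proof}
We use induction on the maximum degree $\Delta$ and, subject to this, on the number of vertices of degree $\Delta$. If $\Delta\le3$, then $x$ is a solution by Lemma~\ref{le:cubic}. So let $\Delta\geq4$.

In each of the three cases below we construct an instance $I'$ with a frame that is smaller in the order of the induction. We also turn \emph{every} $\Z$-solution $y$ of $I$ into a $\Z$-solution $y'$ of $I'$, so that the following holds.
\begin{itemize}
\item[$(*)$] For each vertex $v'$ with a mate in $I'$ there are a vertex $v$ with a mate in $I$ and an injection $E(v')\to E(v)$, both independent of $y$, under which $y'_{v'}$ is a restriction of $y_v$ or of $y_v+1$.
\end{itemize}
By $(*)$, a winding of $I'$ would give a winding of $I$. Hence, by induction, $I'$ has a solution $\pi'$ that agrees with $x'$ on the protected triples. It then remains to construct $\pi$ from $\pi'$. The cases are exhaustive by Lemma~\ref{le:types}.

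\medskip\noindent\textbf{Case 1: some vertex $u$ of degree $\Delta$ is splittable.}
Let $E(u)=A\cup B$ be the partition, and split $u$ along it. If $u$ has a mate $v$, then $\varphi(A)$ and $\varphi(B)$ are unlinked in every $\Z$-solution. In that case split $v$ accordingly, and replace the pipe by one between $u_A$ and $v_{\varphi(A)}$ and one between $u_B$ and $v_{\varphi(B)}$. Both use $\varphi$ on the old edges and match the two new edges. If a frame cycle uses an edge from each part of a split vertex, insert the new edge into that cycle. This gives a frame. The new vertices have degree less than $\Delta$, and Lemma~\ref{le:split} provides $y'$ and $(*)$.

Obtain $\pi$ from $\pi'$ by contracting the new edges. A triple at $u$ has at least two edges in one of the parts, say $A$. Both in $x$ and in $\pi$, its value is that of a triple at $u_A$, obtained by replacing its edge from $B$, if any, with the new edge. If the first triple is protected, then so is the second. The same holds at $v$. Hence $\pi$ respects the pipe and agrees with $x$ on all protected triples.

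\medskip\noindent\textbf{Case 2: some vertex $u$ of degree $\Delta$ is a pole.}
Let $w$ and $R_a$ be as in the definition, and let $\bar a$ be the last edge of $R_a$. As $\Delta$ is the maximum degree, $w$ has no further edges. Therefore the component of $u$ is the union of subgraphs $M_a\supseteq R_a$, for $a\in E(u)$, that pairwise meet only in $u$ and $w$. The only edge of $M_a$ at $u$ is $a$, and its only edge at $w$ is $\bar a$. By Lemma~\ref{le:identities}(b), every $\Z$-solution has opposite rotations at $u$ and $w$ under the map $a\mapsto\bar a$. Also, $a$ is on the frame if and only if $\bar a$ is.

Let $c,c'$ be the frame edges at $u$ if there are any, and two arbitrary edges at $u$ otherwise. Replace the component by the disjoint union of $M_c\cup M_{c'}$ and of the graphs $M_a\cup R_c$ for $a\neq c,c'$. Each of the latter uses fresh copies of $u$, $w$, and $R_c$, which belong to no pipe and to no frame cycle. Delete the pipes at $u$ and $w$. If both $u$ and $w$ had mates outside $\{u,w\}$, join these mates by a pipe whose bijection is the composition of the two old bijections with $a\mapsto\bar a$. The old frame cycles still form a frame.

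Every new component is a copy of a subgraph of $G$, so we obtain $y'$ by restriction. It respects the new pipe, since three reversals make a reversal. Every old vertex other than $u,w$ keeps its edges and its rotation, which gives $(*)$. All remaining vertices have degree $2$.

In an embedding given by $\pi'$, each $M_a$ is accompanied by a $u$--$w$ path that is otherwise disjoint from it. Cutting the sphere along this path gives a lune that contains $M_a$ and has $u$ and $w$ as its tips. These lunes can be glued in any cyclic order $\pi_u$. The result is a planar rotation system of $G$ that has $\pi_u$ at $u$, its reverse at $w$, and the rotations of $\pi'$ elsewhere. We must choose $\pi_u$ so that it agrees with $x_u$ on the protected triples and so that the pipes at $u$ and $w$ are respected. Agreement at $w$ then follows.

Suppose first that neither $u$ nor $w$ has a mate. If $u$ is on the frame, put each edge $e\neq c,c'$ on the side of $c,c'$ prescribed by $x_u(c,e,c')$. Otherwise any order will do.

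Suppose next that $u$ or $w$ has a mate outside $\{u,w\}$. Take the order dictated by the rotation of $\pi'$ at that mate. If both have mates, the new pipe makes the two prescriptions coincide. The protected triples at $u$ correspond to protected triples at the mate, so they receive the right values.

Suppose finally that $u$ and $w$ are mates. Define a permutation of $E(u)$ by $\sigma(a)=\varphi^{-1}(\bar a)$. Then $y_u$ is invariant under $\sigma$ for every $\Z$-solution $y$, and we need $\pi_u$ to be invariant as well.

We claim that all cycles of $\sigma$ have the same length. If not, let $\ell$ be the smallest length. Then $\tau=\sigma^\ell$ has a fixed point $r$ and a cycle $(a_1,\dots,a_k)$ with $k\geq2$. If $k$ is even, then $\tau^{k/2}$ fixes $r$ and exchanges two edges $a,b$, so $x_u(r,a,b)=x_u(r,b,a)$, which is impossible. If $k$ is odd, then invariance under $\tau$ shows that $r,a_1,\dots,a_k$ is a winding of $I$. This proves the claim.

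If $u$ is not on the frame, choose elements $e_1,\dots,e_m$, one from each cycle of $\sigma$, and let $\ell$ be the common length of the cycles. The cyclic order
\[
e_1,\dots,e_m,\ \sigma e_1,\dots,\sigma e_m,\ \dots,\ \sigma^{\ell-1}e_1,\dots,\sigma^{\ell-1}e_m
\]
is invariant. If $u$ is on the frame, then $\sigma$ maps $\{c,c'\}$ to itself. If it fixes $c$, it is the identity, and we choose $\pi_u$ as if there were no mates. Otherwise $\sigma$ is an involution that exchanges $c$ and $c'$, and $x_u(c,\sigma e,c')=x_u(c',e,c)=x_u(c,e,c')+1$ for all $e\neq c,c'$. Let $e_1,\dots,e_m$ be the edges with $x_u(c,e,c')=0$. Then the order $c,e_1,\dots,e_m,c',\sigma e_1,\dots,\sigma e_m$ is invariant and agrees with $x_u$ on the protected triples.

\medskip\noindent\textbf{Case 3: every vertex of degree $\Delta$ is a cut-vertex.}
Let $u$ be such a vertex, and let $P$ be the partition of $W=E(u)$ into the classes of $u$. Replace $u$ by pairwise non-adjacent vertices $u_p$, for $p\in P$, where $u_p$ receives the edges in $p$. These vertices lie in different components.

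If $u$ has a mate $v$, then $v$ is also a cut-vertex. Identify $E(v)$ with $W$ through $\varphi$, and let $Q$ be the partition of $W$ into the classes of $v$ in $G$. In a second step, replace $v$ by vertices $v_q$, for $q\in Q$. These lie in different components too, since the first step joined no components of $G-v$. Add a disjoint copy of $H=H(P,Q)$. Replace the old pipe by pipes between $u_p$ and $p$ and between $v_q$ and $q$, each with the identity as its bijection.

If $u$ is on the frame, its frame edges $c,c'$ lie in a single class $p_0\in P$. If $v$ exists, they also lie in a single class $q_0\in Q$, since they correspond to two edges of a cycle through $v$. In that case we add to the frame the cycle of $H$ formed by $c$ and $c'$. The result is again a frame. All new vertices have degree less than $\Delta$. We define $y'$ on $H$ by applying Lemma~\ref{le:join} to $y_u$. Every other component is a copy of a subgraph of $G$, and there we define $y'$ by restriction. Then $y'$ respects all pipes and satisfies $(*)$.

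To construct $\pi$ it suffices to find a cyclic order $\pi_u$ on $W$ with the following properties, where all references to $Q$ are omitted if $u$ has no mate:
\begin{itemize}
\item[(i)] any two classes of $P$ are unlinked, and so are any two classes of $Q$;
\item[(ii)] $\pi_u$ restricts to $\pi'_{u_p}$ on each $p\in P$ and to $\pi'_{v_q}+1$ on each $q\in Q$;
\item[(iii)] $\pi_u$ agrees with $x_u$ on the protected triples.
\end{itemize}
Indeed, disjoint plane graphs with one marked vertex each can be glued at these vertices according to any cyclic order that extends their rotations and in which their edge sets are pairwise unlinked. This follows by induction, since one of the sets is an interval and its graph can be inserted last, inside a face. So we can glue first the $v_q$ according to $\pi_u+1$, and then the $u_p$ according to $\pi_u$.

Call the edge sets of the components of $H$ \emph{groups}. If $u$ has no mate, the groups are the classes of $P$. Each group has a cyclic order that satisfies (i) and (ii) for the classes it contains. This is clear if there is no mate. Otherwise embed the component of $H$ according to $\pi'$. Two consecutive neighbors of a vertex in $Q$ lie on a common face, so the vertices in $P$ can be connected by a tree drawn inside the faces. The boundary of a thin neighborhood of this tree separates $P$ from $Q$ and crosses each edge once (cf.~\cite[Section~3]{fkmp}). The order of the edges along this curve, seen from the side of $Q$, is as required.

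Start with the order of one group $Z_0$, chosen to contain $c,c'$ if $u$ is on the frame. Insert every other group as an interval. Wherever the intervals are placed, (i) and (ii) hold. If $u$ is not on the frame, then (iii) is void.

Otherwise let $s(e)=x_u(c,c',e)$ for $e\neq c,c'$. Every class other than $p_0$ and $q_0$ is unlinked from $\{c,c'\}$, so $s$ is constant on it. Hence $s$ is constant on every group other than $Z_0$, and we insert that group on the side of $c,c'$ prescribed by $s$. By (i), the function $s'(e)=\pi_u(c,c',e)$ is also constant on every class other than $p_0$ and $q_0$. We have $s'=s$ on $p_0$ and on $q_0$, because the corresponding triples at $u_{p_0}$ and $v_{q_0}$ are protected in $I'$. For any other $e\in Z_0$, take a shortest path in $H$ that starts with $e$ and ends in $\{p_0,q_0\}$. Both $s$ and $s'$ are constant along this path, and they agree on its last edge. So $s'(e)=s(e)$, and (iii) holds.
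\end{proof}

With the empty frame we obtain the characterization.

\begin{theorem}\label{th:sync}
An instance of \syp has a solution if and only if it has a $\Z$-solution and no winding.
\end{theorem}

\section{Clustered and Simultaneous Planarity}\label{se:appl}

We now transfer Theorem~\ref{th:sync} to the two problems of the introduction. For \cp a translation suffices. For \sefe we also need frames, because the components of the common graph must lie in the same faces of each other in both embeddings.

\subsection{\cp}\label{sse:cp}

Consider an independently even clustered drawing of $(G,T)$ and a non-root cluster $\mu$. Let $\rho_\mu$ be the clockwise order in which edges cross the boundary of the disc of $\mu$. For two such edges $a,b$, let $t_\mu(a,b)$ be the parity of the number of their crossings on a side of this boundary that contains no common end-vertex of $a$ and $b$. Such a side exists because $G$ is simple. If both sides qualify, the edges are independent and both sides give the same parity. Put $x_\mu=\rho_\mu+\delta t_\mu$. A \emph{winding at $\mu$} consists of distinct edges $r,a_1,\dots,a_k$ leaving $\mu$, with $k\ge3$ odd, such that $x_\mu$ satisfies~\eqref{eq:winding} in every independently even clustered drawing.

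\begin{theorem}\label{th:cp}
A clustered graph is c-planar if and only if it has an independently even clustered drawing and has no winding at any cluster.
\end{theorem}
\begin{proof}
A clustered drawing without crossings is independently even and has $x_\mu=\rho_\mu$. This proves necessity.

For sufficiency we use the skeletons of~\cite{br}. For a cluster $\mu$, obtain $G_\mu$ from $G$ by identifying the vertices of each child cluster to one vertex, identifying all vertices outside $\mu$ to one vertex if $\mu$ is not the root, and deleting loops. Let $I$ be the disjoint union of the graphs $G_\mu$, with one pipe for each non-root cluster $\mu$. The pipe joins the vertex for $\mu$ in the skeleton of its parent to the vertex for the outside in $G_\mu$, and it matches the two copies of each edge leaving $\mu$.

If $I$ has a solution, embed each skeleton on its own sphere, remove small discs around the mates, and glue along the pipes. As $T$ is a tree, the result is a sphere with a clustered drawing of $(G,T)$ without crossings. Conversely, the construction below turns such a drawing into a solution. So $(G,T)$ is c-planar if and only if $I$ has a solution, as in~\cite{bfr,br}.

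Take any independently even clustered drawing and a cluster $\mu$. Call the discs of the child clusters of $\mu$, and the outside of the disc of $\mu$ if $\mu$ is not the root, the \emph{holes} of $\mu$. Replace the content of each hole by one vertex, joined without crossings to the points where edges enter the hole. This gives a drawing of $G_\mu$. At the vertex of a hole bounded by the boundary of a cluster $\nu$, use the function $t_\nu$. At an original vertex $w$, let $t_w(a,b)$ be the value $\crs(a,b)$ in the clustered drawing.

We check~\eqref{eq:emb} for two edges $a,b$ of $G_\mu$. An edge meets a hole if and only if it has an end-vertex there. The new crossing parity is therefore the old value $\crs(a,b)$ plus, for every hole in which both edges end, the parity of their crossings in that hole. If such a hole contains no common end-vertex of $a$ and $b$ in $G$, its term is $t_\nu(a,b)$. If $a$ and $b$ are independent in $G$, then $\crs(a,b)=0$. If they share a vertex $w$ outside the holes, then $\crs(a,b)=t_w(a,b)$. If they share a vertex in a hole, then $\crs(a,b)$ and the term of that hole add up to $t_\nu(a,b)$. In all cases~\eqref{eq:emb} holds.

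The rotations at the two ends of the pipe of $\mu$ are $x_\mu$ and $x_\mu+1$. Thus every independently even clustered drawing gives a $\Z$-solution of $I$, and a winding of $I$ would be a winding at a cluster. By Theorem~\ref{th:sync}, the instance $I$ has a solution.
\end{proof}

In particular, it suffices to find, for each cluster $\mu$ separately, one independently even clustered drawing in which $x_\mu$ is a cyclic order. The drawings for different clusters may be unrelated.

\subsection{\sefe}\label{sse:sefe}

A \emph{compatible pair} consists of planar rotation systems of $G_1$ and $G_2$ that induce the same rotation system on $G_\cap$. We encode compatible pairs by an instance $I(G_1,G_2)$ of \syp, following the approach of~\cite{bfr}.

Start with disjoint copies of $G_1$ and $G_2$, and denote the copies of a vertex $v$ by $v^1$ and $v^2$. Let $v$ be incident to a common edge, let $W$ be the set of its edges in $G_\cup$, and let $p$ and $q$ be the sets of its edges in $G_1$ and in $G_2$. Let $P$ be the partition of $W$ into $p$ and singletons, and let $Q$ be the partition into $q$ and singletons. Add the graph $H_v=H(P,Q)$, a pipe between $v^1$ and $p$, and a pipe between $v^2$ and $q$, both with the identity as their bijection.

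In $H_v$ the common edges join $p$ to $q$, and all other edges are pendant. So a rotation system of $H_v$ is planar if and only if the common edges have opposite orders at $p$ and $q$. After reversing all rotations in the copy of $G_2$, the solutions of $I(G_1,G_2)$ therefore correspond to the compatible pairs.

Every simultaneously even drawing gives a $\Z$-solution of $I(G_1,G_2)$. Use its restriction to $G_1$ and the mirror image of its restriction to $G_2$. For $H_v$, apply Lemma~\ref{le:join} to the $\Z$-order $x_v$ of~\eqref{eq:x}, noting that a singleton is unlinked from every set disjoint from it. The rotations are restrictions of $x_v$ at $v^1$ and $q$, and of $x_v+1$ at $p$ and $v^2$.

A \emph{tripod} is a vertex that has exactly three edges in $G_\cup$, all of them common. The next proof starts by making a cycle even, as in the proof of the Hanani--Tutte theorem in~\cite{pss}. Describing relative positions by the sides of common cycles is also the approach of~\cite{bkr}.

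\begin{lemma}\label{le:sefe}
If $G_1$ and $G_2$ have a simultaneously even drawing $\Gamma$ and a compatible pair, then they have a SEFE in which every tripod $v$ has the rotation $x_v$ given by $\Gamma$.
\end{lemma}
\begin{proof}
The instance $I=I(G_1,G_2)$ has a solution, and hence no winding. So Lemma~\ref{le:round} applies to the $\Z$-solution given by $\Gamma$, with any frame. We use induction on the dimension of the cycle space of $G_\cap$.

Suppose that $G_\cap$ is a forest. Lemma~\ref{le:round}, with the empty frame, gives a compatible pair with the required rotations at the tripods. Two embeddings of a forest with the same rotation system differ by an orientation-preserving homeomorphism of the sphere. So the embeddings of $G_1$ and $G_2$ can be superimposed to form a SEFE (cf.~\cite{js}).

Now let $C=v_1\dots v_m$ be a cycle of $G_\cap$, directed in this order.

\smallskip\noindent\emph{Assigning sides.}
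We first make every edge of $C$ cross every other edge evenly. For independent pairs this already holds, since the edges of $C$ are common. Let $c,c'$ be the edges of $C$ at $v_i$. Twirl $c$ if necessary, so that $\crs(c,c')=0$. Then move each other edge $e$ at $v_i$ around $v_i$ by swaps. It passes $c$ and $c'$ alternately, so the pair $(\crs(e,c),\crs(e,c'))$ takes all four values, and we stop at $(0,0)$. These moves affect only pairs of edges at $v_i$. The drawing remains simultaneously even, and all functions $x_v$ are unchanged.

Color the regions of the closed curve $C$ with two colors, so that the color changes whenever $C$ is crossed. A walk along an edge of $C$ passes crossings with $C$ an even number of times, as each self-crossing of the edge is passed twice. So the same color lies to the left of $C$ at all vertices $v_i$. Call this color \emph{left} and the other one \emph{right}. An edge not on $C$ crosses $C$ evenly, so its two end pieces have the same color, which we assign to the edge. A vertex not on $C$ gets the color of its region, which is also the color of all its edges. For an edge $e\ne c,c'$ at $v_i$ we have $x_{v_i}(c,c',e)=\rho_{v_i}(c,c',e)$, so this value records the color of $e$.

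The two copies of $C$ in $I$, together with the cycles formed by $c,c'$ in the graphs $H_{v_i}$, are a frame. By Lemma~\ref{le:round}, there are embeddings $\Gamma_1$ of $G_1$ and $\Gamma_2$ of $G_2$ whose rotation systems are compatible and in which every edge at a vertex of $C$ leaves $C$ on the side given by its color.

\smallskip\noindent\emph{Cutting along $C$.}
We form the \emph{left instance} by applying the same operations to $\Gamma$, $\Gamma_1$, and $\Gamma_2$. Delete all right edges and right vertices. Move each $v_i$, together with its left edges, slightly to the left of $C$. Leave a new vertex $z_i$ in its place on $C$, and add a short common edge $z_iv_i$ without crossings. Finally, remove a short piece of the edge $z_mz_1$ close to $z_1$, and put new vertices $z_{m+1}$ and $z_0$ at the loose ends. The cycle has become a common tree, the \emph{comb}, which consists of the path $z_0z_1\dots z_{m+1}$ and the edges $z_iv_i$. The dimension of the cycle space of the common graph has decreased.

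The embeddings obtained from $\Gamma_1$ and $\Gamma_2$ give a compatible pair. In the drawing obtained from $\Gamma$, every edge of the comb crosses every other edge evenly, and two left edges are independent if and only if they were so before. Hence this drawing is simultaneously even. Left tripods keep their functions $x_v$. Each of $z_1,\dots,z_m$ is a tripod whose function $x_{z_i}$ puts $z_iv_i$ on the left of the path.

By induction, the left instance has a SEFE with these rotations at its tripods. No edge crosses the comb, and no edge leaves its path on the right. So we can join $z_{m+1}$ to $z_0$ by a curve without crossings that runs closely along the right side of the path. Suppress $z_0$ and $z_{m+1}$, and contract the edges $z_iv_i$. We obtain a SEFE of $C$ and all left edges and vertices, in which the right side of $C$ is empty.

Symmetrically, there is a SEFE of $C$ and all right edges and vertices in which the left side of $C$ is empty. Remove the two empty discs and glue the remaining discs along $C$. This is a SEFE of $G_1$ and $G_2$. Tripods not on $C$ have the required rotations by induction. Tripods on $C$ have them because their third edge lies on the side given by its color.
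\end{proof}

\begin{theorem}\label{th:sefe}
For any two graphs $G_1$ and $G_2$ on the same vertex set, the following are equivalent.
\begin{itemize}
\item[(a)] They have a SEFE.
\item[(b)] They have a simultaneously even drawing, and the family of all such drawings has no winding whose edges all belong to $G_1$ or all belong to $G_2$.
\item[(c)] They have a simultaneously even drawing and a compatible pair.
\end{itemize}
\end{theorem}
\begin{proof}
A SEFE is simultaneously even and has $x_v=\rho_v$ on the triples within $G_1$ and within $G_2$. So (a) implies (b). Under (b), the instance $I(G_1,G_2)$ has a $\Z$-solution. A winding of this instance would be a winding of the simultaneously even drawings within $G_1$ or within $G_2$. So Theorem~\ref{th:sync} gives (c). Finally, (c) implies (a) by Lemma~\ref{le:sefe}.
\end{proof}

\section{Parallel Algorithms}\label{se:alg}

The conditions above can be tested without performing any of the transformations used in the proofs. We use the classical equations for crossing parities~\cite{tut,wu}, extended to the values~\eqref{eq:x}.

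Let $G$ be a simple graph. Let $\Gamma_0$ be a straight-line drawing of $G$ with the vertices on a circle, with crossing parities $\crs_0$ and clockwise orders $\rho^0_v$. Both depend only on the order of the vertices along the circle. Introduce a variable $z(e,v)\in\Z$ for each edge $e$ and each vertex $v$ that is not an end-vertex of $e$.

\begin{lemma}\label{le:linear}
For every assignment $z$ there is a drawing of $G$, and for every drawing of $G$ there is an assignment $z$, such that
\begin{align}
\crs(e,f)&=\crs_0(e,f)+\sum_{v\in f}z(e,v)+\sum_{v\in e}z(f,v)&&\text{for all independent edges $e,f$,}\label{eq:lin1}\\
x_v(e_1,e_2,e_3)&=\rho^0_v(e_1,e_2,e_3)+\sum_{i\neq j}z(e_i,w_j)&&\text{for all triples of edges $e_i=vw_i$.}\label{eq:lin2}
\end{align}
\end{lemma}
\begin{proof}
Given $z$, start from $\Gamma_0$ and pull $e$ over $v$ whenever $z(e,v)=1$.

Conversely, take any drawing. Swaps do not change the left-hand sides, so we may assume that it has the clockwise orders $\rho^0_v$. After an orientation-preserving homeomorphism, it coincides with $\Gamma_0$ in small discs around the vertices and is in general position with $\Gamma_0$ elsewhere. Outside these discs, the two versions of an edge $e$ form a closed curve. Two-color the regions of this curve, and let $z(e,v)$ be the color of $v$, for now also when $v\in e$. Pass from $\Gamma_0$ to the given drawing by replacing one edge at a time. Replacing $e$ changes $\crs(e,f)$ by $\sum_{v\in f}z(e,v)$. Hence~\eqref{eq:lin1} holds for all pairs of distinct edges. Adjacent edges do not cross in $\Gamma_0$, and in the sum over the three pairs from $e_1,e_2,e_3$ each term $z(e_i,v)$ occurs twice. This gives~\eqref{eq:lin2}.
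\end{proof}

We use three standard facts. The rank of a matrix over $\Z$, and hence the solvability of a linear system, can be computed in $\NC^2$~\cite{mul}. Directed reachability and all logarithmic-space computations are in $\NC^2$. Every problem in $\NC^2$ can be decided in deterministic space $O(\log^2 n)$. For the last two facts see~\cite{bor}.

\begin{theorem}\label{th:nc}
\syp, \cp, and \sefe are in $\NC^2$. In particular, they can be decided in deterministic space $O(\log^2 n)$.
\end{theorem}
\begin{proof}
Given an instance of \syp, subdivide every edge. This makes the graph simple and does not affect the existence of a solution. Let $X_v(a,b,c)$ denote the right-hand side of~\eqref{eq:lin2}, which is an affine function of $z$. Let $\Sigma$ be the linear system stating that all right-hand sides of~\eqref{eq:lin1} vanish and that the functions $X_v$ respect all pipes. By Lemma~\ref{le:linear}, the values of $X$ at the solutions of $\Sigma$ are exactly the $\Z$-solutions. The algorithm has three steps.
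\begin{enumerate}
\item Reject if $\Sigma$ is unsolvable.
\item For every vertex $v$ with a mate and every $r\in E(v)$, build a digraph $D_{v,r}$ whose nodes are the ordered pairs of distinct edges in $E(v)\setminus\{r\}$. It has an arc from $(a,b)$ to $(b,c)$ if $\Sigma$ becomes unsolvable when the equation $X_v(r,a,b)+X_v(r,b,c)=1$ is added.
\item Accept if and only if all digraphs $D_{v,r}$ are acyclic.
\end{enumerate}
A winding gives a directed cycle in some $D_{v,r}$. So an accepted instance has a solution by Theorem~\ref{th:sync}. Conversely, a directed cycle gives a closed sequence $a_1,\dots,a_k$, possibly with repetitions, that satisfies~\eqref{eq:winding} in every $\Z$-solution. No cyclic order does so. Hence a rejected instance has no solution. Steps~1 and~2 consist of polynomially many independent solvability tests of polynomial size, and Step~3 is a reachability test. So the algorithm is in $\NC^2$.

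For \cp, apply the algorithm to the instance in the proof of Theorem~\ref{th:cp}. Its construction needs only ancestor tests in $T$, which take logarithmic space. For \sefe, test condition (c) of Theorem~\ref{th:sefe}. By Lemma~\ref{le:linear} applied to $G_\cup$, a simultaneously even drawing exists if and only if the right-hand sides of~\eqref{eq:lin1} can be made zero for all independent pairs within $G_1$ and within $G_2$. A compatible pair exists if and only if $I(G_1,G_2)$ has a solution, and this instance is constructed in logarithmic space.
\end{proof}

A $2$-dimensional simplicial complex is \emph{thickenable} if it embeds in some orientable $3$-manifold.

\begin{corollary}\label{co:nc}
The following problems are in $\NC^2$: thickenability of $2$-dimensional simplicial complexes; embeddability in $\mathbb R^3$ of such complexes, under the promise that they are simply connected; and \tlp and \clp for proper instances.
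\end{corollary}
\begin{proof}
By Neuwirth's theorem~\cite{neu} (see also~\cite{ft}), a complex is thickenable if and only if the links of its vertices have planar rotation systems in which, for every edge of the complex, the two link vertices representing that edge have opposite rotations. This is an instance of \syp. A simply connected complex embeds in $\mathbb R^3$ if and only if it is thickenable~\cite{car,ft}.

Lemma~1 of~\cite{addfr} reduces proper \tlp to \sefe, and Lemmas~2 and~3 there reduce proper \clp to proper \tlp. These constructions use only local replacements and ancestor tests in trees, so they run in logarithmic space.
\end{proof}

\section{Open Problems}\label{se:open}

We leave the following questions.
\begin{enumerate}
\item Planarity testing is complete for logarithmic space~\cite{am,rei}, so \cp and \sefe are hard for that class and lie in $\NC^2$. Can they be decided in logarithmic space?
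\item Theorem~\ref{th:nc} concerns the decision problems. The proofs of Lemmas~\ref{le:round} and~\ref{le:sefe} construct an embedding, but they do so sequentially. Can a c-planar drawing or a SEFE be constructed in $\NC$?
\item The failure of the classical Hanani--Tutte test is always witnessed by a subdivision of $K_5$ or $K_{3,3}$. Can the two conditions of Theorem~\ref{th:cp} be turned into explicit families of forbidden clustered subgraphs?
\end{enumerate}

\end{document}
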